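# Robust Chaos and Coexisting Attractors in a Self-Heated Memristive MEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sinusoidally driven HP memristor coupled to a microbeam and an electrical resonator. Chaotic and regular regimes have been reported numerically for this Micro-Electro-Mechanical System (MEMS), but neither chaos nor the coexistence of attractors has been proved. We close the model with a heat balance and prove both, for sufficiently steep conductivity laws. On an open set of parameters, the envelope of the response obeys a small perturbation of the Lorenz equations. The stored memristor state and the ambient temperature set the Rayleigh number. One device then has a chaotic attractor, an attracting torus and stable periodic responses, each reached from an open set of initial states. Every solution in the chaotic trapping region has a positive Lyapunov exponent. A further attractor of large amplitude coexists with each regime at the same stored state. The resonators are passive and the memristor never saturates. At constant temperature the same circuit cannot be chaotic.

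## 1 Introduction

The memristor, postulated by Chua [1] and identified in TiO₂ films by Strukov et al. [2], is a natural nonlinear element for MEMS because it is small and works at room temperature. Koudafokê, Njougouo, Cerdeira and Miwadinou [3] coupled an HP memristor to a microbeam and an $r_0L_0C_0$ resonator. They reported numerical transitions between quasi-periodic and chaotic oscillations, and argued that temperature could control them. They left open the explicit thermal modelling and the existence of coexisting attractors.

Two later studies bear on these questions. In [4], temperature is a prescribed parameter, and simulations indicate that the regime depends on the initial state. In [5], an isolated memristor is given a heat balance, and its quasi-static reduction under current drive is proved not to be chaotic. Chaos is also known in other memristive circuits, through simulation or experiment [6, 7] and through a computer-assisted horseshoe [8]. A horseshoe, however, need not attract a set of positive volume.

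The main contribution of this work is Theorem 1. It proves attracting, robust chaos and the coexistence of attractors in the circuit of [3] with Joule heating. To our knowledge it is the first such proof for this circuit.

Several tools are borrowed. The conserved memristor state comes from flux–charge analysis [9]. Lorenz-type equations are known normal forms near symmetric multiple-zero bifurcations [10]. Their chaos is known to survive periodic perturbation [11, 12]. What is new is the thermal mechanism, the exact calculation that brings this circuit to the classical Lorenz coefficients, and the barrier that gives a second attractor.

Section 2 sets up the model. Section 3 treats the dynamics without and with thermal feedback. Section 4 compares the result with earlier work, and Section 5 concludes. Two technical proofs are in the Appendix.

## 2 Mathematical Modelling of the MEMS

### 2.1 Equations of the mechanical and electrical resonators

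A source $I_0\cos\omega_0t$ feeds the memristor in parallel with the resonator branch. Let $q$ be the capacitor charge, and let $y$ be the modal beam deflection multiplied by $16BA/(15\mu)$. The equations of [3] read

$$
\ddot y+\gamma\dot y+\omega_b^2y=\chi i_b,\qquad
L_0\ddot q+r_0\dot q+\frac q{C_0}+r_bi_b=v,\qquad i_b=\dot q-\dot y. \tag{1}
$$

Here $v$ is the memristor voltage, $\gamma=\lambda/(\rho A)$, $\chi=16B^2L/(15\mu\rho)$ and $r_b=\mu L/A$. The beam has length $L$, section $A$, density $\rho$, resistivity $\mu$ and damping $\lambda$, and lies in a field $B$. We read the symbol $r_p$ of [3] as the beam resistance $r_b$.

Put $\omega_e^2=1/(L_0C_0)$, $Z_e=L_0s+r_0+1/(C_0s)$ and $D_b=s^2+\gamma s+\omega_b^2$. The impedance of the branch is

$$
Z(s)=r_b+Z_e+\chi L_0\Big(1-\frac{\gamma s}{D_b}\Big)+\frac{\chi r_0s}{D_b}+\frac{\chi L_0(\omega_e^2-\omega_b^2)}{D_b}.
$$

On the imaginary axis, $0\le\operatorname{Re}(\gamma s/D_b)\le1$ and $|D_b|^2\ge\gamma^2(\omega_b^2-\gamma^2/4)$. Hence $\operatorname{Re}Z$ has a positive lower bound there if

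$$
\gamma\le\omega_b,\qquad r_0+r_b>\frac{\chi L_0|\omega_e^2-\omega_b^2|}{\gamma\sqrt{\omega_b^2-\gamma^2/4}}. \tag{2}
$$

We call such a branch *strictly passive*.

### 2.2 Memristor and heat equations

The thermal laws in [3] make the mobility $\mu_v$ proportional to the conductivity $\sigma(T)$, and both resistive states proportional to $1/\sigma(T)$. We keep this temperature dependence in the linear drift model. The drift coefficient $k=\mu_vR_{on}/D^2$, where $D$ is the film thickness, is then independent of temperature.

Let $R_{on}<R_{off}$ be the values at a reference temperature $T_c$, and put $g(T)=\sigma(T_c)/\sigma(T)$. With $w\in[0,1]$ the doped fraction,

$$
v=g(T)M(w)\,i,\qquad M(w)=R_{on}w+R_{off}(1-w),\qquad \dot w=ki,\qquad i=I_0\cos\omega_0t-i_b. \tag{3}
$$

Our addition to the model is a heat balance for the film, at temperature $T$, and for the chip carrying the film and the beam, at temperature $S$:

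$$
C_f\dot T=vi-\frac{T-S}{R_f},\qquad
C_s\dot S=\frac{T-S}{R_f}+r_bi_b^2-\frac{S-T_a}{R_s}. \tag{4}
$$

The ambient temperature $T_a$ is constant. The constants $C_f,C_s$ are heat capacities, and $R_f,R_s$ are thermal resistances.

### 2.3 Governing dynamical system

Equations (1), (3) and (4) form a periodically forced system of dimension seven. They conserve the *stored state*

$$
\bar w=w-k\Big(\frac{I_0}{\omega_0}\sin\omega_0t-q+y\Big). \tag{5}
$$

We call a level set of $\bar w$ a *leaf*, and write $\Psi$ for the period map on a leaf. All Lyapunov exponents below are taken along leaves, so the neutral direction due to (5) plays no part.

A *trapping region* of a map is a compact set sent into its own interior. By its *attractor* we mean the largest invariant set that it contains.

## 3 Analytical study

### 3.1 The conductivity law

Fix a compact interval $J\subset(0,\infty)$ with $T_a<T_c$ in its interior. We consider smooth laws $g=g_\Lambda$ with a steepness parameter $\Lambda$, such that

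$$
h_\Lambda:=\Lambda^{-1}\log g_\Lambda\longrightarrow h\ \text{ in }C^\infty(J)\text{ as }\Lambda\to\infty,\qquad h'<0. \tag{H}
$$

The Arrhenius law satisfies (H) with activation energy proportional to $\Lambda$. So does the hopping law of [3], a sum of terms $\sigma_0T^{-2s}\exp[-(T_0/T)^s]$, with the $T_0$ proportional to $\Lambda^{1/s}$ and a fixed ratio of prefactors.

### 3.2 Dynamics without thermal feedback

The following application of the classical circle criterion [13] shows why (4) is needed.

**Proposition 1.** *Assume (2) and hold $T$ constant. Any two solutions on one leaf, along which $M$ stays nonnegative and bounded, approach each other exponentially. Each converges to a solution of period $2\pi/\omega_0$.*

*Proof.* Absorb $g$ into $M$, and write (1) as $\dot x=\mathsf Ax+\mathsf Bv$, $i_b=\mathsf Cx$. The minimum principle, applied to the real part of $Z-L_0s-1/(C_0s)$, gives $\operatorname{Re}Z>0$ for $\operatorname{Re}s\ge0$, $s\ne0$. The characteristic polynomial $sD_bZ/L_0$ does not vanish at $0$, so $\mathsf A$ is Hurwitz.

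By (3), $v=\dot\varphi$ for a function $\varphi(w)$ with derivative $M/k$. Put $\xi=\mathsf A^{-1}(x-\mathsf B\varphi)$. Then $\dot\xi=\mathsf A\xi+\mathsf B\varphi$ and $\mathsf C\xi=q-y$. By (5), the difference $\hat\xi$ of two solutions satisfies

$$\dot{\hat\xi}=(\mathsf A-\tilde M(t)\mathsf B\mathsf C)\hat\xi,\qquad 0\le\tilde M\le M_{\max}.$$

On the imaginary axis, $1/M_{\max}+\operatorname{Re}(1/Z)\ge 1/M_{\max}$. The circle criterion therefore gives exponential decay. Comparing a solution with its shift by one period proves the last claim. ∎

The values in [3] give $r_b\approx5\times10^7\,\Omega$ and $\chi\approx3.5\times10^{-7}\,\mathrm s^{-1}$. Condition (2) then holds whenever $10^{-9}\,\mathrm s^{-1}\le\gamma\le\omega_b$. The positive exponents reported there thus cannot belong to such solutions of (1) and (3). We have not traced their origin.

### 3.3 Thermo-induced chaos and coexistence

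**Theorem 1.** *Fix $I_0,\omega_0,R_f,R_s>0$, $0<R_{on}<R_{off}$, $0<T_a<T_c$, and a family satisfying (H). For every sufficiently large $\Lambda$, there are positive values of the remaining parameters satisfying (2), an integer $N$, and three disjoint open intervals $I_{ch},I_{tor},I_{per}\subset(0,1)$ with the following properties.*

1. *For $\bar w\in I_{ch}$, the map $\Psi^N$ has a trapping region on which its topological entropy is at least $\log2$. Every solution starting there has largest Lyapunov exponent at least $\omega_0\log2/(4\pi N)$.*
2. *For $\bar w\in I_{tor}$, it has an attracting invariant circle, which generates an invariant torus of the forced system.*
3. *For $\bar w\in I_{per}$, it has two attracting fixed points.*
4. *For each of these $\bar w$, it has a further trapping region, disjoint from those above. There the envelope of $i_b$ exceeds $0.4I_0$.*

*Each behaviour occurs on an open set of initial states in the full phase space, with $0<w(t)<1$ for all $t\ge0$. All conclusions persist under small changes of all parameters. They also hold with $\bar w$ fixed at $1/2$ and with three intervals of ambient temperature in place of the intervals of $\bar w$.*

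The mechanism is as follows. The hot film dissipates an almost constant power. Under sinusoidal drive it then acts as a negative resistance for one quadrature of the second harmonic. The beam gives this mode inertia, and the chip temperature supplies a delayed saturation.

We now take $\omega_0=I_0=1$. Angle brackets denote the mean over $t\in[0,2\pi]$, and $j^2=-1$. Planar gradients are written as complex numbers, so that $\nabla=2\,\partial/\partial\bar a$.

#### 3.3.1 Envelope equations

Put $P=(T_c-T_a)/(R_f+R_s)$. Fix $S_1\in(\min J,T_a)$, and take $S_2<T_c$ so close to $T_c$ that

$$
\frac{T_c-S_2}{R_f}+0.9P<\frac{S_2-T_a}{R_s}. \tag{6}
$$

Let $\Lambda$ be large, $|i|\le4$, $S\in[S_1,S_2]$ and $M\in[R_{on},R_{off}]$. By monotonicity, the equation

$$T-S=R_fMg(T)i^2$$

has a unique root $T_*(i,S,M)$ in $J$. It is smooth, even in $i$ and increasing in $|i|$. Also $S\le T_*\le T_c+o(1)$ uniformly as $\Lambda\to\infty$.

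We first study the *reduced system*, in which $T=T_*$ and $M=M(\bar w)$. The full system is recovered in Section 3.3.6. For constants $\ell,X_0,\delta>0$ to be chosen, and small $\eta>0$, set

$$
\nu=\tfrac1{100},\quad \omega_b=2,\quad \gamma=2\eta,\quad \chi=2\eta\nu,\quad L_0=\frac\ell{2\eta},\quad \omega_e^2=4-\frac{2X_0}{L_0},\quad C_s=\frac1{\eta\delta}. \tag{7}
$$

Define complex amplitudes by $\alpha e^{2jt}=\dot q+2jq$ and $ue^{2jt}=\dot y+2jy$, and put $a=\alpha-u$. Then $i=i_a(t):=\cos t-\operatorname{Re}(ae^{2jt})$, and (1) becomes exactly

$$
\dot\alpha=\frac{2\eta}\ell e^{-2jt}(v-r_0\dot q-r_bi_b+2X_0q),\qquad
\dot u=2\eta e^{-2jt}(\nu i_b-\dot y).
$$

The averaged system, with primes denoting derivatives in $\tau=\eta t$, is

$$
\begin{aligned}
\ell\alpha'&=F(a,S,M)-(r_0+jX_0)\alpha-r_ba,\\
u'&=-u+\nu a,\\
S'&=\delta\big[\Pi(a,S,M)+\tfrac12r_b|a|^2-(S-T_a)/R_s\big].
\end{aligned} \tag{8}
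$$

Here, with $T_*$ evaluated at $i_a(t)$,

$$
F=\frac2{R_f}\Big\langle\frac{T_*-S}{i_a}\,e^{-2jt}\Big\rangle,\qquad \Pi=\frac{\langle T_*-S\rangle}{R_f}.
$$

The shift $t\mapsto t+\pi$ shows that $F$ is odd in $a$ and $\Pi$ is even.

#### 3.3.2 The constant-power limit

Let $V(a)=\langle\log|i_a|\rangle$ and $h_1=|h'(T_c)|$.

**Lemma 1.** *On compact sets of $a$, with $|a|\le2$, where $i_a$ has only simple zeros, the following limits hold as $\Lambda\to\infty$. They hold with all derivatives in $a$, uniformly in $S$ and $M$:*

$$
F\to-\frac{2(T_c-S)}{R_f}\nabla V,\qquad \partial_SF\to\frac2{R_f}\nabla V,\qquad \Lambda M\partial_MF\to-\frac2{h_1R_f}\nabla V,
$$

$$
\Pi\to\frac{T_c-S}{R_f},\qquad \partial_S\Pi\to-\frac1{R_f},\qquad \Lambda M\partial_M\Pi\to\frac1{h_1R_f}.
$$

The proof is in Appendix A. The potential $V$ can be computed by Jensen's formula. With $z=e^{jt}$,

$$2z^2i_a=-\bar a+z+z^3-az^4.$$

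The roots of this polynomial are symmetric under $z\mapsto1/\bar z$. Since $i_a$ has mean zero, it changes sign at least twice. So at most one root $z_0$ lies in the open unit disc. When it exists, $z_0$ is simple, $i_a$ has exactly two simple zeros, and

$$
V=\log(|a|/2)+p,\qquad p=-\log|z_0|\qquad(a\ne0). \tag{9}
$$

Otherwise $V=\log(|a|/2)$.

For small $a$, iterating $z_0=\bar a-z_0^3+az_0^4$ gives $z_0=\bar a-\bar a^3+3\bar a^5+a\bar a^4+O(|a|^7)$. Therefore

$$
\begin{aligned}
V&=-\log2+\operatorname{Re}\big(a^2-\tfrac52a^4-a^3\bar a\big)+O(|a|^6),\\
\nabla V&=2\bar a-10\bar a^3-a^3-3a\bar a^2+O(|a|^5).
\end{aligned} \tag{10}
$$

Put $M_0=M(1/2)$. Let $(0,0,S_0)$ be the equilibrium of (8) at $M=M_0$. By Lemma 1, $S_0\to T_c-R_fP$. At $(S_0,M_0)$ write

$$F=-n_0a-n\bar a+F_3(a)+O(|a|^5),$$

with $F_3$ cubic. The coefficients $n_0,n$ are real because $\cos t$ is even. Lemma 1 and (10) give

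$$
n_0\to0,\qquad n\to4P,\qquad F_3\to P(20\bar a^3+2a^3+6a\bar a^2). \tag{11}
$$

#### 3.3.3 Tuning the two resonators

Let $\mathcal A$ be the real $4\times4$ linearization of the first two equations of (8). Put

$$H(s)=1+\frac\nu{s+1},\qquad R(s)=r_b+n_0+(r_0+\ell s)H(s).$$

Eliminating $u$ gives the characteristic polynomial

$$
K(s)=\ell^{-2}(s+1)^2\big[R(s)^2+X_0^2H(s)^2-n^2\big].
$$

For $\psi\in(0,\pi/2)$ with $c=\cos\psi\in[0.2,0.21]$, choose

$$
r_b=\frac{nc-n_0}2,\quad r_0=\frac{r_b}{1+\nu},\quad X_0=\frac{n\sin\psi}{1+\nu},\quad
\ell_0=\nu\Big(\frac{r_0}{1+\nu}+\frac{X_0^2}{nc}\Big). \tag{12}
$$

For large $\Lambda$ these satisfy

$$
0.098n\le r_0<r_b\le0.106n,\qquad X_0\le0.98n,\qquad \ell_0\le0.052n. \tag{13}
$$

By construction $R(0)+jX_0H(0)=ne^{j\psi}$. Hence $K(0)=0$ for every $\ell$, and

$$
\frac{dK}{ds}(0)=2\ell^{-2}nc(1+\nu)(\ell-\ell_0). \tag{14}
$$

At $\ell=\ell_0$ we thus have $K=s^2(s^2+b_1s+b_2)$, where

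$$
b_1=\frac{2[r_b+n_0+r_0+\ell_0(1+\nu)]}{\ell_0},\qquad
b_2=\frac{R_s'^{\,2}+RR_s''+X_0^2(H_s'^{\,2}+HH_s'')}{\ell_0^2}\bigg|_{s=0}.
$$

In this formula only, $R_s',R_s'',H_s',H_s''$ are the $s$-derivatives of $R(s)$ and $H(s)$. Both $b_1$ and $b_2$ are positive, because the second derivatives of $R$ and $H$ at $0$ are $2\nu(r_0-\ell_0)>0$ and $2\nu>0$. So $\mathcal A$ has a double zero eigenvalue and two stable eigenvalues.

A kernel vector satisfies $u=\nu a$ and $e^{j\psi}a+\bar a=0$. The kernel is therefore a line. It is spanned by the vector $e_1$ whose $a$-component is $a_0=je^{-j\psi/2}$.

Choose $e_2$ with $\mathcal Ae_2=e_1$. Write $(\alpha,u)=\xi_1e_1+\xi_2e_2+\xi_s$, with $\xi_s$ in the stable subspace. The functional $\xi_2$ vanishes exactly on the range of $\mathcal A$.

The map $a\mapsto e^{j\psi}a+\bar a$ has range $e^{j\psi/2}\mathbb R$. Hence a term $f$ added to $F$ contributes $\kappa_0\mathcal Lf$ to $\xi_2'$, where

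$$\mathcal Lf=\operatorname{Im}(e^{-j\psi/2}f)$$

and $\kappa_0$ is a real constant. Directly,

$$
\mathcal L\bar a_0=\mathcal L(a_0\bar a_0^2)=-1,\qquad \mathcal L\bar a_0^3=\cos\psi,\qquad \mathcal La_0^3=-\cos2\psi. \tag{15}
$$

To find $\kappa_0$, vary $n$ in $F$ alone. In the coordinates $\xi$, the derivative of $\det\mathcal A$ is $-b_2\kappa_0$. From $K(0)$ it is $-2n/\ell_0^2$. Thus $\kappa_0=2n/(\ell_0^2b_2)>0$.

#### 3.3.4 Reduction to the Lorenz equations

The following table defines the coefficients we need, evaluated at $(0,S_0,M_0)$. Their limits follow from Lemma 1, (10)–(12) and (15), uniformly in $\psi$.

| Coefficient | Limit as $\Lambda\to\infty$ |
|---|---|
| $c_3=\mathcal LF_3(a_0)$ | $c_3\to-4P(c^2-5c+1)$ |
| $c_S=\mathcal L(\partial_SD_aF\,a_0)$ | $c_S\to-4/R_f$ |
| $c_M=\mathcal L(M\partial_MD_aF\,a_0)$ | $\Lambda c_M\to4/(h_1R_f)$ |
| $d=1/R_s-\partial_S\Pi$ | $d\to1/R_s+1/R_f$ |
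| $d_M=M\partial_M\Pi$ | $\Lambda d_M\to1/(h_1R_f)$ |
| $Q=\frac12r_b+\frac12D_a^2\Pi(a_0,a_0)$ | $Q\to Pc$ |

With $\vartheta=R_s/(R_f+R_s)\in(0,1)$, we obtain

$$
\frac{c_SQ}d-\frac{13}2c_3\longrightarrow26P\Big[c^2-\Big(5+\frac{2\vartheta}{13}\Big)c+1\Big].
$$

The bracket is positive at $c=0.2$ and negative at $c=0.21$. For each large $\Lambda$, the intermediate value theorem therefore gives a $\psi$ with

$$
c_SQ/d=\tfrac{13}2c_3<0. \tag{16}
$$

Fix this $\psi$. The table also gives

$$
\Lambda(c_M+c_Sd_M/d)\to\frac{4(1-\vartheta)}{h_1R_f}>0. \tag{17}
$$

Let $\varepsilon>0$ be small. By (14), we can choose $\ell=\ell_0+O(\varepsilon)$ so that the two small eigenvalues of $\mathcal A$ are $0$ and $-11\varepsilon$. Continue the basis smoothly in $\varepsilon$, with $\mathcal Ae_1=0$ and $\mathcal Ae_2=e_1-11\varepsilon e_2$. Set $\delta=8\varepsilon/(3d)$.

Allow $\Delta_M=\log(M/M_0)$ and a change $\Delta_T$ of the ambient temperature, both of order $\varepsilon^2$. The equilibrium temperature moves to

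$$S_e=S_0+(d_M\Delta_M+\Delta_T/R_s)/d+O(\varepsilon^4).$$

Introduce scaled variables by

$$
\xi_1=\varepsilon\kappa_1X,\qquad \xi_2=\varepsilon^2\kappa_1Y,\qquad \xi_s=\varepsilon^2\zeta,\qquad S=S_e+\varepsilon^2\kappa_2W,
$$

where $\kappa_1^2=-1/(2\kappa_0c_3)>0$ and $\kappa_2=-10/(\kappa_0c_S)$.

Then $a=\xi_1a_0+O(\varepsilon^2)$. Since $F$ is odd in $a$, the remainder $f=F+n_0a+n\bar a$ is $O(\varepsilon^3)$, and

$$
\mathcal Lf=\big[c_S(S-S_0)+c_M\Delta_M\big]\xi_1+c_3\xi_1^3+O(\varepsilon^4).
$$

Since $\Pi$ is even in $a$,

$$S'=\delta\big[-d(S-S_e)+Q\xi_1^2+O(\varepsilon^3)\big].$$

In the time $\varepsilon\tau$, system (8) therefore becomes

$$
\begin{aligned}
X'&=Y+O(\varepsilon),\\
Y'&=-11Y+10(\mathrm{Ra}-1)X-\tfrac12X^3-10XW+O(\varepsilon),\\
W'&=-\tfrac83W+\tfrac{13}{15}X^2+O(\varepsilon),\\
\varepsilon\zeta'&=\mathcal A_s\zeta+O(\varepsilon).
\end{aligned} \tag{18}
$$

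The matrix $\mathcal A_s$ is Hurwitz, and the errors are bounded in $C^1$ on compact sets. The coefficient of $X^2$ is $\frac83\,Qc_S/(20dc_3)$, which equals $13/15$ by (16). The parameter $\mathrm{Ra}$ is

$$
\mathrm{Ra}=1+\frac{\kappa_0}{10\varepsilon^2}\Big[\Big(c_M+\frac{c_Sd_M}d\Big)\Delta_M+\frac{c_S}{R_sd}\Delta_T\Big]. \tag{19}
$$

Drop the errors and put $x_1=X$, $x_2=X+Y/10$, $x_3=W+X^2/20$. The first three equations of (18) become the Lorenz equations [14]:

$$
x_1'=10(x_2-x_1),\qquad x_2'=\mathrm{Ra}\,x_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-\tfrac83x_3. \tag{20}
$$

Both coefficients in (19) are nonzero, by (17) and $c_S<0$. So either the stored state or the ambient temperature can produce any prescribed $\mathrm{Ra}$. Cooling the surroundings raises it.

#### 3.3.5 A second trapping region

Let $z_0=e^{-p+j\phi}$ with $p>0$. Solving $\bar a+az_0^4=z_0+z_0^3$ together with its conjugate gives

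$$
\bar a=\frac{e^{j\phi}\,(1+2\cosh2p+e^{2j\phi})}{4\cosh p\,\cosh2p}. \tag{21}
$$

The map $z_0\mapsto a$ is a diffeomorphism of the unit disc onto its image, since its inverse is the simple root. Formula (21) shows that $1/(2\cosh p)\le|a|\le1$.

The right side of (21) is even in $p$, so $\partial a/\partial p=O(p)$ as $p\to0$. The identity $\nabla p\cdot\partial a/\partial p=1$ then implies

$$
|\nabla p|\to\infty\quad\text{as }p\to0,\ \text{uniformly in }\phi. \tag{22}
$$

For $0<p_0\le1/2$, let $\mathcal O$ be the image of $\{|z_0|<e^{-p_0}\}$. It contains the disc $|a|\le0.4$. Define

$$
\mathcal B=\{a\notin\mathcal O,\ \ |a|\le2,\ \ |u|\le3\nu,\ \ S_1\le S\le S_2\}.
$$

**Lemma 2.** *For small $p_0$, then large $\Lambda$, then small $\varepsilon$, the vector field (8) points strictly inward on every face of $\mathcal B$.*

*Proof.* From (8),

$$\ell a'=F-(r_0+r_b+\ell\nu+jX_0)a-(r_0-\ell+jX_0)u.$$

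*Face $p=p_0$.* The zeros of $i_a$ are simple. Lemma 1 and (9) give

$$
\ell p'=-\frac{2(T_c-S)}{R_f}|\nabla p|^2+O(|\nabla p|).
$$

The implied constant is independent of $p_0$ once $\Lambda$ is large. By (22) and $S\le S_2<T_c$, this is negative for small $p_0$.

*Face $|a|=2$.* Here $i_a$ changes sign four times, so its zeros are simple and $V=\log(|a|/2)$ nearby. Hence $\operatorname{Re}(\bar aF)<0$ for large $\Lambda$. By (13),

$$\operatorname{Re}(\bar a\,\ell a')<-4(r_0+r_b)+6\nu(r_0+X_0)<0.$$

*Face $|u|=3\nu$.* We have $|u|'\le-3\nu+2\nu<0$.

*Faces $S=S_1$ and $S=S_2$.* At $S_1<T_a$ we have $S'>0$, since $\Pi\ge0$. At $S_2$ we have $\Pi\le(T_c-S_2)/R_f+o(1)$ and $\frac12r_b|a|^2\le2r_b<0.9P$. So $S'<0$ by (6). ∎

#### 3.3.6 Proof of Theorem 1

We use three facts about (20).

- At $\mathrm{Ra}=10$, the two nonzero equilibria are linearly stable [14].
- For sufficiently large $\mathrm{Ra}$, there is a linearly stable periodic orbit. It was found in [15], and a full proof is given in [16]. The parameter condition there is $(\sigma+1)/(\beta+2)>2/3$, which holds for $\sigma=10$, $\beta=8/3$.
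- At $\mathrm{Ra}=28$, there is a singular hyperbolic attractor, by Tucker's computer-assisted theorem [17] (see also [18]). It carries a continuous invariant dominated splitting $E^s\oplus E^{cu}$. The line $E^s$ is uniformly contracted, and area in the plane $E^{cu}$ grows exponentially, uniformly.

Say that a trapping region of a $C^1$ map $G$ has:

- **type P** if its attractor is a hyperbolic attracting fixed point;
- **type Q** if its attractor is a normally hyperbolic attracting circle;
- **type C** if it has a continuous splitting $E\oplus E'$, with $\dim E=2$, and cones $\{|v_{E'}|\le\kappa|v_E|\}$ with the two properties below.

First, $DG$ maps the nonzero vectors of each cone into the interior of the next cone. Second, for every plane in a cone, $DG$ multiplies the area of its projection to $E$ by more than $2$.

For large $t_1$, the time-$t_1$ map of (20) has two regions of type P, one of type Q and one of type C at the three respective values of $\mathrm{Ra}$. For type C, extend $E^{cu}\oplus E^s$ continuously to a small trapping neighbourhood.

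Each type survives $C^1$-small changes of $G$. For P and C this follows from strict inequalities on compact sets. For Q it is the persistence theorem for normally hyperbolic manifolds, which allows noninvertible maps [19].

Each type also passes from $G$ to the map $(x,\zeta)\mapsto(G(x),0)$ on the product of the region with a ball. For type C, use the cones $|v_{E'}|+|v_\zeta|\le\kappa|v_E|$. A trapping region of no specified type survives both operations too.

**Lemma 3.** *Consider*

$$\dot x=f_1(t,x,\zeta)+\mathcal R_1,\qquad \epsilon\dot\zeta=f_2(t,x,\zeta)+\mathcal R_2.$$

*Assume that $f_1,f_2$ are smooth, that $f_2(t,x,0)=0$, and that $\hat\zeta\cdot\partial_\zeta f_2\,\hat\zeta\le-b|\hat\zeta|^2$ for $|\zeta|\le\zeta_0$, with $b>0$. Assume that $\mathcal R_1,\mathcal R_2\to0$ in $C^1$ on compact sets as $\epsilon\to0$. Let $G$ be the time-$t_1$ map of $\dot x=f_1(t,x,0)$, defined on a compact set. Then the time-$t_1$ map of the system converges in $C^1$ to $(G(x),0)$ on the product of that set with $\{|\zeta|\le\zeta_0\}$.*

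The proof is in Appendix B. We now fix the parameters in order.

**Step 1.** Fix $p_0$, then $\Lambda$, then $\psi$, as above. Use (19) with $\Delta_T=0$ to assign a value of $\bar w$ to each of the three Rayleigh numbers. These values are distinct and tend to $1/2$ with $\varepsilon$.

Apply Lemma 3 to (18), in a norm adapted to $\mathcal A_s$. For small $\varepsilon$, the time-$t_1/\varepsilon$ map of (8) has regions of the required types. They lie in $a=O(\varepsilon)$, so they are disjoint from $\mathcal B$, which is trapping by Lemma 2. Fix $\varepsilon$.

**Step 2.** Take $\eta=t_1/(2\pi N\varepsilon)$ with $N$ large. A smooth periodic near-identity change of variables turns the reduced system into (8), with an $O(\eta)$ error in $C^1$ in the time $\tau$ [20]. By Gronwall's inequality for solutions and their variations, its $N$-period map converges in $C^1$ to the time-$t_1/\varepsilon$ map of (8). All the regions persist.

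The right side of the second inequality in (2) equals $2\nu X_0/\sqrt{4-\eta^2}$. By (13), the branch is strictly passive. Fix $N$.

**Step 3.** Restore the film temperature and the drift. On a leaf, (5) gives

$$w=\bar w+k\big[\sin t-\tfrac12\operatorname{Im}(ae^{2jt})\big]. \tag{23}$$

Put $\zeta=T-T_*(i_a(t),S,M(\bar w))$. The film equation becomes $C_f\dot\zeta=f_2+O(C_f+k)$, where

$$f_2=M(\bar w)g(T_*+\zeta)i_a^2-(T_*+\zeta-S)/R_f.$$

This function vanishes at $\zeta=0$ and satisfies $\partial_\zeta f_2\le-1/R_f$. Lemma 3 therefore applies as $C_f,k\to0$. For small positive $C_f$ and $k$, the map $\Psi^N$ of the full system has all the required regions. The amplitude $a$ stays bounded between sampling times, so (23) gives $0<w<1$.

**Step 4.** The map $\Psi^N$ depends smoothly on $\bar w$ and on all parameters. The regions therefore persist on open intervals of $\bar w$ and under small parameter changes. Their interiors, taken over such an interval, form open sets of the full phase space. This proves statements 2–4. The variant with ambient temperature follows by taking $\Delta_M=0$ in Step 1.

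Finally consider the region of type C, with $G=\Psi^N$. In the cones, projected area and true area are uniformly comparable. So $DG^m$ expands the area of each plane in a cone by at least $C2^m$, with $C>0$. Hence $\|DG^m\|\ge\sqrt C\,2^{m/2}$ at every point of the region. This is the stated bound on the Lyapunov exponent.

A small disc tangent to the cones likewise has images of area at least $C'2^m$. For a $C^\infty$ map, the exponential volume growth of a compact submanifold is at most the topological entropy on it (Yomdin's inequality, in the form given in [21]). The entropy on the region is thus at least $\log2$. ∎

## 4 Comparative analysis

| Work | Temperature | Chaos | Coexistence |
|---|---|---|---|
| [3] | Enters through parameter sweeps | Numerical | Left open |
| [4] | Prescribed | Numerical | Dependence on the initial state, observed numerically |
| [5] | Dynamic, isolated device | Excluded in the quasi-static reduction | One attracting orbit, found numerically |
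| Theorem 1 | Dynamic, coupled MEMS | Proved on open sets of parameters and initial states | Proved across leaves and within one leaf |

Theorem 1 is consistent with [5]. In that work heating changes only the mobility and the current is imposed. Here heating changes the resistance, and the resonators act back on the current.

The chaos obtained is stronger than a horseshoe. Its trapping region contains no stable periodic orbit, and small parameter changes cannot create one there.

The theorem also separates the roles of the components. Heat produces the instability, since Proposition 1 excludes chaos for the same branch at constant temperature. The memory selects the regime through (19).

## 5 Conclusions

With Joule heating, the memristive MEMS has robust chaotic, toroidal and periodic attractors at fixed parameters. A second, large-amplitude attractor exists on each of the corresponding leaves. Formula (19) gives an explicit law for controlling the regime by temperature.

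The result has the following limits.

- The construction is asymptotic. We give no numerical thresholds for $\Lambda$, $\varepsilon$, $\eta$, $C_f$ or $k$, and do not claim that a particular TiO₂ sample meets them.
- The circuit values differ from those of [3]. Both resonators lie near $2\omega_0$, and the beam resistance is about $0.4P/I_0^2$.
- The conservation law (5) uses the temperature independence of $\mu_vR_{on}$.
- Motion on the torus may be quasi-periodic or phase-locked, and the dynamics inside the large-amplitude region is not classified.

Quantitative bounds for a calibrated device are the natural next step.

**Data availability.** No data were generated and no simulations were performed.

## Appendix

### A. Proof of Lemma 1

For $i\neq0$, the root $T_*$ satisfies

$$h_\Lambda(T_*)=\Lambda^{-1}\log\frac{T_*-S}{R_fMi^2}.$$

By (H), monotonicity and the implicit function theorem, $T_*\to T_c$ in $C^\infty$ on compact sets with $i\ne0$.

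Put $\beta=\Lambda|h_\Lambda'(T_*)|(T_*-S)\ge0$. Implicit differentiation gives

$$
\partial_S(T_*-S)=-\frac\beta{1+\beta},\qquad
\Lambda M\partial_MT_*=\frac1{|h_\Lambda'(T_*)|}\,\frac\beta{1+\beta}.
$$

Let $\theta_\Lambda$ be $T_*-S$ or either of these two functions. Each is smooth, even in $i$, zero at $i=0$ and uniformly bounded. Away from $i=0$, it converges with all $i$-derivatives to a constant $\theta_\infty$. The three constants are $T_c-S$, $-1$ and $1/h_1$.

It suffices to prove that, with all derivatives in $a$,

$$
\langle\theta_\Lambda(i_a)\rangle\to\theta_\infty,\qquad
\Big\langle\frac{\theta_\Lambda(i_a)}{i_a}e^{-2jt}\Big\rangle\to-\theta_\infty\nabla V.
$$

Work locally in $a$ and use a partition of unity in $t$. Away from the zeros of $i_a$, convergence is immediate. Near a simple zero, take $i$ as the integration variable. For smooth compactly supported functions $\phi_1,\phi_2$, the two contributions are

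$$
\int\theta_\Lambda(i)\phi_1(i,a)\,di,\qquad
\int_0^\infty\theta_\Lambda(i)\,\frac{\phi_2(i,a)-\phi_2(-i,a)}i\,di.
$$

The second form uses the evenness of $\theta_\Lambda$. The difference quotient is smooth, and derivatives in $a$ act only on $\phi_1$ and $\phi_2$. Dominated convergence gives the limits, uniformly in $S$ and $M$.

The second limit is $\theta_\infty$ times a function of $a$ that does not depend on the family $\theta_\Lambda$. To identify it, take $\theta_\Lambda=i^2/(i^2+\Lambda^{-1})$. The average then equals $-\nabla\langle\frac12\log(i_a^2+\Lambda^{-1})\rangle$, and this potential converges to $V$. ∎

### B. Proof of Lemma 3

The contraction hypothesis gives $|\zeta(t)|\le\zeta_0e^{-bt/\epsilon}+o(1)$. Gronwall's inequality then shows that $x(t)$ converges uniformly to the reduced solution.

Since $f_2(t,x,0)=0$, we have $\partial_xf_2=O(|\zeta|)$. For small $\epsilon$, a tangent vector $(\hat x,\hat\zeta)$ therefore satisfies

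$$
\epsilon\frac d{dt}|\hat\zeta|\le-\frac b2|\hat\zeta|+\big(Ce^{-bt/\epsilon}+o(1)\big)|\hat x|.
$$

Integration yields

$$
|\hat\zeta(t)|\le\big(Ce^{-bt/(2\epsilon)}+o(1)\big)\Big(|\hat\zeta(0)|+\sup_{[0,t]}|\hat x|\Big).
$$

The first factor tends to zero at $t=t_1$ and in $L^1(0,t_1)$. Insert this bound in the equation for $\hat x$. Gronwall's inequality shows that $\hat x$ is bounded and converges to the solution of the reduced variational equation, and hence that $\hat\zeta(t_1)\to0$. All estimates are uniform over the initial points and unit tangent vectors. ∎
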